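\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ome{\omega}
\newcommand\lam{\lambda}
\newcommand\kap{\kappa}

\begin{document}

\title[Hard Lefschetz for Hamiltonian $SU(2)$-manifolds]
{The Hard Lefschetz Property for Hamiltonian $SU(2)$-Manifolds of Dimension Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon asked whether a closed symplectic manifold which admits a Hamiltonian
circle action with isolated fixed points has the hard Lefschetz property. We
answer this question affirmatively in dimension eight when the circle is the
maximal torus of a Hamiltonian action of $SU(2)$ or $SO(3)$. We also obtain the
Hodge--Riemann relations, both for the manifold and for its regular reductions by
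the circle. No invariant complex structure and no condition on the order of the
critical values is assumed. The general question is not settled.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\ome)$ be a closed connected symplectic manifold of dimension $2n$. It has
the \emph{hard Lefschetz property} if multiplication by $[\ome]^{k}$ is an
isomorphism $H^{n-k}(M,\RR)\to H^{n+k}(M,\RR)$ for every $k\ge0$.

Suppose that the circle acts on $M$ in a Hamiltonian way with isolated fixed points.
Karshon \cite[Problem~4.2]{BIRS} asked whether this forces the hard Lefschetz
property. Tolman \cite[Problem~4.3]{BIRS} asked the weaker question whether the even
Betti numbers must be unimodal. Unimodality was proved in dimension eight by Cho and
Kim \cite{CK14} and in dimension ten by Cho \cite{Cho26}. The hard Lefschetz property
itself is known, for example, for semifree actions \cite{TW00} and for
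six-dimensional GKM manifolds with an index-increasing momentum map \cite{CK18}; see
also \cite{Luo}. The introduction of \cite{Cho26} describes the present state of
the two questions.

In this paper we treat the eight-dimensional manifolds on which the circle action
extends to $SU(2)$. This falls short of Karshon's question, which we do not answer
in general, even in dimension eight. On the other hand, we need no second commuting
circle, so the torus action may have complexity three. We also allow the momentum map
to order the fixed points in any way.

The proof compares three intersection forms: that of the four-dimensional reductions
by $SU(2)$, that of the six-dimensional reductions by the circle, and that of $M$.
By the localization formulas, each is an integral of the preceding one over the
level of reduction. The first form has only one positive direction, and we show that
integration preserves this property, with control of the case of equality.

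The integration step is an infinitesimal Pr\'ekopa inequality, in the spirit of
Brascamp and Lieb \cite{BL}. The link between the Hodge index theorem for reduced
spaces and log-concavity is due to Graham \cite{Graham}. The use of $b^+=1$ for
four-dimensional reductions, in place of a K\"ahler structure, is due to Lin
\cite{Lin}.

\section{Main results}

Here we state the theorem and two consequences. The proof occupies
Section~\ref{S:proof}. All cohomology has real coefficients.

\subsection{The setting}\label{SS:setting}
Let $(M,\ome)$ be a closed connected symplectic manifold of dimension eight with a
Hamiltonian action of $G=SU(2)$. The action need not be effective, so actions of
$SO(3)$ are included. Let $T\subset G$ be the diagonal circle. We assume throughout
that \emph{the fixed-point set $M^T$ is finite}.

Let $\Phi:M\to\mathfrak g^*$ be the equivariant momentum map and let $\mu:M\to\RR$
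be its $T$-component. The Weyl element reverses the sign of $\mu$, so
$\mu(M)=[-m,m]$ for some $m>0$. For a regular value $t\in(-m,m)$ of $\mu$, the
reduced space
$$
   Z_t\ =\ \mu^{-1}(t)/T
$$
is a closed symplectic orbifold of dimension six. We denote its symplectic form by
$\ome_t$. Neither $M$ nor $Z_t$ has cohomology in odd degrees \cite{Kirwan}.

\begin{Thm}\label{T:main}
Under the assumptions of Section~\ref{SS:setting} the following hold.
\begin{enumerate}
\item If $0\ne\eta\in H^2(M)$ and $\int_M\eta\,\ome^3=0$, then
$\int_M\eta^2\ome^2<0$.
\item Let $t\in(-m,m)$ be a regular value of $\mu$. If $0\neq\eta\in H^2(Z_t)$ and
$\int_{Z_t}\eta\,\ome_t^2=0$, then $\int_{Z_t}\eta^2\ome_t<0$.
\end{enumerate}
\end{Thm}

\subsection{Hard Lefschetz and Hodge--Riemann}
Part (1) shows that the form $(\eta,\eta')\mapsto\int_M\eta\eta'\ome^2$ on $H^2(M)$
is non-degenerate. By Poincar\'e duality, $\ome^2:H^2(M)\to H^6(M)$ is an
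isomorphism. In the same way $\ome_t:H^2(Z_t)\to H^4(Z_t)$ is an isomorphism.

Let $P^2\subset H^2(M)$ and $P^4\subset H^4(M)$ be the spaces of primitive classes.
We obtain an orthogonal decomposition
$$
   H^4(M)\ =\ \RR\,\ome^2\ \oplus\ \ome P^2\ \oplus\ P^4 .
$$
The intersection form is positive on the first summand and negative definite on the
second, which has dimension $b_2-1$. By \cite{JR} the signature of $M$ equals
$2-2b_2+b_4$. Hence the signature of $P^4$ is $b_4-b_2=\dim P^4$, and the form is
positive definite on $P^4$. This proves

\begin{Cor}
The manifold $M$ and all its regular reductions $Z_t$ have the hard Lefschetz
property and satisfy the Hodge--Riemann relations.
\end{Cor}

\subsection{The Duistermaat--Heckman function}
The function $v(t)=\int_{Z_t}\ome_t^3$ extends to a $C^2$ function on $(-m,m)$; see
\eqref{E:vd} below. By the Duistermaat--Heckman theorem, $e=d[\ome_t]/dt$ is
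constant between critical values. Part (2) of Theorem~\ref{T:main} gives
$$
   \int_{Z_t} e^2\ome_t\cdot\int_{Z_t}\ome_t^3\ \le\
   \Big(\int_{Z_t}e\,\ome_t^2\Big)^2,
$$
that is, $3vv''\le 2(v')^2$. Thus we have

\begin{Cor}
The function $v^{1/3}$ is concave on $(-m,m)$. In particular, the
Duistermaat--Heckman measure of the circle action is log-concave.
\end{Cor}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\subsection{Localization}
Write $H^*_T(pt)=\RR[u]$. A class $\gamma\in H^{2j}_T(M)$ restricts to
$\gamma(p)u^j$ at a fixed point $p$. We identify $V=H^2_T(M)$ with a space of
functions on $M^T$. The class $u$ becomes the constant function $1$, and
$H^2(M)=V/\RR$.

We choose signs so that the weights at the maximum of $\mu$ are positive, and we
normalize so that the equivariant symplectic class is the function $\mu\in V$.
Let $\lam_p$ be the inverse of the product of the weights at $p$. Its sign is
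$(-1)^{k(p)}$, where $2k(p)$ is the Morse index of $-\mu$ at $p$.

We use three standard facts.

\smallskip
(A) For $\gamma\in H^{2j}_T(M)$ the sum $\sum_p\lam_p\gamma(p)$ vanishes if $j<4$
and equals $\int_M\gamma$ if $j=4$ \cite{AB}.

\smallskip
(B) For a regular value $t$, the Kirwan map $\kap_t:H^*_T(M)\to H^*(Z_t)$ is onto
\cite{Kirwan} and takes $\mu-t$ to $[\ome_t]$. By \cite{Kalkman}, there is a
constant $C>0$ such that
$$
   \int_{Z_t}\kap_t(\gamma)\ =\ C\sum_{\mu(p)>t}\lam_p\gamma(p),
   \qquad \gamma\in H^6_T(M).
$$
The same formula, in degree $\dim Y-2$, holds on any Hamiltonian $T$-manifold $Y$
with isolated fixed points on which $\{\mu\ge t\}$ is compact.

\smallskip
(C) If a class vanishes at all fixed points above $p$, then its restriction to $p$
is a multiple of $u^{k(p)}$ \cite{Kirwan}.

\smallskip
Let $0\ne h\in V$, and let $\ell$ be the largest value of $\mu$ on the support of
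$h$. By (C), the points of the support at level $\ell$ have $k(p)\le1$. The only
point with $k(p)=0$ is the maximum, and it is alone on its level. So all these points
have $\lam_p$ of the same sign, and
\begin{equation}\label{E:top}
   \sum_{\mu(p)=\ell}\lam_p\,h(p)^2\ \ne\ 0 .
\end{equation}

For $d=2,3,4$ and $s\in\RR$, define a symmetric bilinear form on $V$ by
$$
   B^d_s(f,g)\ =\ \sum_{\mu(p)>s}\lam_p\,(\mu(p)-s)^{d-2}f(p)g(p),
$$
and set
\begin{equation}\label{E:vd}
   v_d(s)\ =\ B^d_s(\mu-s,\mu-s)\ =\ \sum_{\mu(p)>s}\lam_p\,(\mu(p)-s)^d .
\end{equation}
Termwise integration gives
\begin{equation}\label{E:int}
   B^{d+1}_t\ =\ (d-1)\int_t^m B^d_s\,ds .
\end{equation}
By (B), $B^3_t(f,g)$ is a positive multiple of
$\int_{Z_t}\kap_t(f)\kap_t(g)\,\ome_t$. By (A), if $t<-m$ then
$B^4_t(f,g)=\int_M fg\,\ome^2$.

We call $B^d_s$ \emph{hyperbolic} if $v_d(s)>0$ and the form is negative
semidefinite on the orthogonal complement of $\mu-s$. In that case
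\begin{equation}\label{E:hyp}
   B^d_s(g,g)\ \le\ \frac{B^d_s(g,\mu-s)^2}{v_d(s)}\qquad\text{for all }g\in V .
\end{equation}

The group $G$ enters through the following lemma.

\begin{Lem}\label{L:cross}
There is $a\in[0,m)$ such that $v_2>0$ on $(a,m)$ and $B^2_s$ is hyperbolic for
every regular value $s\in(a,m)$. If $a>0$, then exactly one fixed point lies at
level $a$, none lies at a level in $(0,a)$, and
\begin{equation}\label{E:closed}
   \sum_{\mu(p)>0}\lam_p\gamma(p)=0\qquad
   \text{for all }\gamma\in H^{2j}_T(M),\quad j\le2 .
\end{equation}
\end{Lem}

\begin{proof}
Let $Y$ be the preimage under $\Phi$ of the open positive ray in $\mathfrak t^*$.
By the cross-section and convexity theorems \cite{GS,LMTW}, $Y$ is a connected
$T$-invariant symplectic submanifold of dimension six. The map
$\mu:Y\to(0,\infty)$ is proper and has connected fibers. The closure of its image is
an interval $[a,m]$, and $a<m$ since $T$ acts non-trivially on $Y$.

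If $p\in M^T$, then $\Phi(p)\in\mathfrak t^*$. Hence $Y^T$ consists of the points of
$M^T$ with $\mu(p)>0$. At such a point, $T_pM$ is the sum of $T_pY$ and of the
tangent plane to the sphere $G\cdot p$, on which $T$ acts with weight $2$. So the
inverse of the product of the weights of $Y$ at $p$ equals $2\lam_p$.

If $a>0$, then $Y$ is compact and has a unique minimum. In this case
\eqref{E:closed} is the localization formula on $Y$.

For a regular value $s\in(a,m)$, let $N_s$ be the reduction of $Y$ at $s$. It is a
closed symplectic orbifold of dimension four. By (B), applied to $Y$, the form
$B^2_s$ is a positive multiple of the pull-back of the intersection form of $N_s$.
In particular, $v_2$ is a positive multiple of the Duistermaat--Heckman function of
$Y$, so it is positive on $(a,m)$. It remains to check that $b^+(N_s)=1$.

For $s$ close to $m$, the space $N_s$ is a weighted projective plane, and $b^+=1$.
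Since $Y$ and the fibers of $\mu|_Y$ are connected, a fixed point at a level in
$(a,m)$ is not a local extremum. Up to an overall sign, its weights are therefore
$(w_1,w_2,-w_3)$ with all $w_i>0$. Crossing the level changes $N_s$ by a weighted
blow-up or blow-down at each such point \cite{Godinho}. This exchanges a cone over a
lens space with a neighborhood of a weighted projective line of negative
self-intersection. The common boundary is a rational homology sphere. So the real
intersection form gains or loses an orthogonal summand $\langle-1\rangle$, and $b^+$
does not change.
\end{proof}

The next lemma uses only the formulas defining $B^d_s$, together with \eqref{E:top}.

\begin{Lem}\label{L:int}
Let $d\in\{2,3\}$ and $t\le b<m$. Suppose that $v_d>0$ on $(b,m)$ and that $B^d_s$
is hyperbolic for all but finitely many $s\in(b,m)$. Suppose also that one of the
following holds:
\begin{enumerate}
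\item[(i)] $t=b$ and $v_d(b)>0$;
\item[(ii)] $t=b$ and $v_d$ has a simple zero at $b$ (from the right);
\item[(iii)] $t<b$, exactly one fixed point lies at level $b$, and $B^d_s=0$ for
$t<s<b$.
\end{enumerate}
If $f\in V$ satisfies $B^{d+1}_t(f,\mu-t)=0$, then $B^{d+1}_t(f,f)\le0$. If equality
holds, then $f$ is constant on the fixed points with $\mu>t$. In cases (i) and (ii)
this constant is zero.
\end{Lem}

\begin{proof}
Write $v=v_d$ and
$$
   \varphi(s)\ =\ B^d_s(f,\mu-s)\ =\ \sum_{\mu(p)>s}\lam_pf(p)(\mu(p)-s)^{d-1}.
$$
The functions $\varphi$ and $v'$ are continuous and piecewise polynomial. Away from
the critical values,
\begin{equation}\label{E:der}
   B^d_s(f,1)=-\frac{\varphi'}{d-1},\qquad
   B^d_s(1,\mu-s)=-\frac{v'}{d},\qquad
   B^d_s(1,1)=\frac{v''}{d(d-1)} .
\end{equation}
We have $B^{d+1}_t(f,\mu-t)=d\int_t^m\varphi$, and $\varphi=0$ on $(t,b)$. So the
assumption on $f$ says that $\int_b^m\varphi=0$.

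For $b<s<m$ define
$$
   c(s)=\frac{d}{v(s)}\int_b^s\varphi\ =\ -\frac{d}{v(s)}\int_s^m\varphi,
   \qquad
   E=\frac1{d-1}\Big(2c\varphi-\frac{c^2v'}{d}\Big).
$$
Then $(cv)'=d\,\varphi$, and therefore
$$
   B^d_s\big(f+c(s),\,\mu-s\big)\ =\ \varphi-\frac{cv'}{d}\ =\ \frac{c'v}{d} .
$$
Apply \eqref{E:hyp} to $g=f+c(s)$ and use \eqref{E:der}. We get
$$
   B^d_s(f,f)\ \le\ \frac{2c\varphi'}{d-1}-\frac{c^2v''}{d(d-1)}+\frac{v\,(c')^2}{d^2}.
$$
Differentiating $E$ shows that the first two terms on the right add up to
$E'-2v(c')^2/(d(d-1))$. Hence, for all but finitely many $s\in(b,m)$,
\begin{equation}\label{E:key}
   B^d_s(f,f)\ \le\ E'(s)\ -\ \frac{d+1}{d^2(d-1)}\,v(s)\,c'(s)^2 .
\end{equation}

We now examine the end points. Let $p_0$ be the maximum of $\mu$. Near $m$ only
$p_0$ contributes to $v$ and $\varphi$. Thus $c=-f(p_0)$ there, and $E(m)=0$.
At $b$ there are three cases.

In case (i), $c(b)=0$ and $E(b)=0$.

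In case (ii), $v'(b)>0$ and $c$ extends smoothly to $b$, with
$c(b)=d\,\varphi(b)/v'(b)$. Therefore
$$
   E(b)\ =\ \frac{c(b)^2\,v'(b)}{d(d-1)}\ \ge\ 0 .
$$

In case (iii), let $q$ be the fixed point at level $b$. The polynomial in $s$ which
represents $B^d_s$ just below $b$ vanishes identically. So just above $b$ we have
$B^d_s(g,g')=-\lam_q(b-s)^{d-2}g(q)g'(q)$. It follows that $c=-f(q)$ near $b$ and
that $E(b)=0$.

In all three cases $c$ is $C^1$ on $[b,m]$ and $E(b)\ge0$. Integrating \eqref{E:key}
and using \eqref{E:int}, we obtain
$$
   B^{d+1}_t(f,f)\ \le\ -(d-1)E(b)\ -\ \frac{d+1}{d^2}\int_b^m v\,(c')^2\,ds\ \le\ 0 .
$$

Suppose that $B^{d+1}_t(f,f)=0$. Then $c$ is constant and $E(b)=0$, so $c=0$ in
cases (i) and (ii). Moreover, \eqref{E:key} is an equality for almost every $s$.
For $h=f+c$ this means that $B^d_s(h,h)=0$ for almost every $s\in(b,m)$. The same
holds on $(t,b)$ by assumption.

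If $h$ did not vanish at all fixed points with $\mu>t$, the top level $\ell$ of its
support would satisfy $\ell>t$. By \eqref{E:top} we would have $B^d_s(h,h)\ne0$ for
all $s$ slightly less than $\ell$, a contradiction.
\end{proof}

\subsection{The reductions}\label{SS:red}
We prove part (2) of Theorem~\ref{T:main}. The Weyl element gives a
symplectomorphism between $Z_t$ and $Z_{-t}$, so we may assume that $t\ge0$. Let $a$
be as in Lemma~\ref{L:cross}. We claim that Lemma~\ref{L:int} applies with $d=2$.

If $t>a$, take $b=t$. This is case (i).

If $t<a$, take $b=a$. By Lemma~\ref{L:cross} this is case (iii).

Since $t$ is a regular value, the only other possibility is $t=a=0$. Then no fixed
point lies at level zero. The Weyl element permutes the fixed points and reverses
the signs of $\mu$ and of all four weights. It therefore preserves $\lam_p$. By (A),
$$
   \sum_{\mu(p)>0}\lam_p\ =\ \sum_{\mu(p)>0}\lam_p\,\mu(p)^2\ =\ 0 .
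$$
Hence $v_2(s)=\alpha s$ for small $s>0$, and $\alpha>0$ because $v_2$ is positive.
This is case (ii), with $b=0$.

Now let $\eta\in H^2(Z_t)$ satisfy $\int_{Z_t}\eta\,\ome_t^2=0$. By (B) we can write
$\eta=\kap_t(f)$, and then $B^3_t(f,\mu-t)=0$. Lemma~\ref{L:int} gives
$\int_{Z_t}\eta^2\ome_t\le0$.

Suppose that equality holds. Then $f$ takes a constant value $f_0$ on the fixed
points above $t$, and for every $\gamma\in H^4_T(M)$
$$
   \int_{Z_t}\eta\,\kap_t(\gamma)\ =\ Cf_0\sum_{\mu(p)>t}\lam_p\gamma(p).
$$
The right hand side vanishes. In cases (i) and (ii) this is because $f_0=0$, and in
case (iii) it follows from \eqref{E:closed}. Since $\kap_t$ is onto, Poincar\'e
duality gives $\eta=0$. This proves part (2).

\subsection{The manifold}
By Section~\ref{SS:red}, the form $B^3_s$ is hyperbolic for every regular value
$s\in(-m,m)$. The function $v_3$ is a positive multiple of the Duistermaat--Heckman
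function, so it is positive on $(-m,m)$. By (A), $B^3_s=0$ for $s<-m$, and the
minimum of $\mu$ is a single point. Hence case (iii) of Lemma~\ref{L:int} applies
with $d=3$, $b=-m$ and any $t<-m$.

Let $\eta\in H^2(M)$ satisfy $\int_M\eta\,\ome^3=0$, and lift it to $f\in V$. Then
$B^4_t(f,\mu-t)=0$, and the lemma gives
$$
   \int_M\eta^2\ome^2\ =\ B^4_t(f,f)\ \le\ 0 .
$$
If equality holds, then $f$ is constant on $M^T$, so that $\eta=0$. This proves part
(1) and completes the proof of Theorem~\ref{T:main}. \qed

\begin{thebibliography}{99}

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log
concave functions, and with an application to the diffusion equation}, J. Funct.
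Anal. \textbf{22} (1976), 366--389.

\bibitem{Cho26} Y.~Cho, \emph{Unimodality of Betti numbers for Hamiltonian circle
actions in dimension ten}, arXiv:2611.38693.

\bibitem{CK14} Y.~Cho and M.~K.~Kim, \emph{Unimodality of the Betti numbers for
Hamiltonian circle action with isolated fixed points}, Math. Res. Lett. \textbf{21}
(2014), 691--696.

\bibitem{CK18} Y.~Cho and M.~K.~Kim, \emph{Hard Lefschetz property for Hamiltonian
torus actions on 6-dimensional GKM manifolds}, J. Symplectic Geom. \textbf{16}
(2018).

\bibitem{Godinho} L.~Godinho, \emph{Blowing up symplectic orbifolds}, Ann. Global
Anal. Geom. \textbf{20} (2001), 117--162.

\bibitem{Graham} W.~Graham, \emph{Logarithmic convexity of push-forward measures},
Invent. Math. \textbf{123} (1996), 315--322.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Symplectic techniques in physics},
Cambridge University Press, 1984.

\bibitem{BIRS} L.~Jeffrey, T.~Holm, Y.~Karshon, E.~Lerman and E.~Meinrenken,
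\emph{Moment maps in various geometries}, BIRS workshop report, 2005.

\bibitem{JR} J.~D.~S.~Jones and J.~H.~Rawnsley, \emph{Hamiltonian circle actions on
symplectic manifolds and the signature}, J. Geom. Phys. \textbf{23} (1997),
301--307.

\bibitem{Kalkman} J.~Kalkman, \emph{Cohomology rings of symplectic quotients},
J. Reine Angew. Math. \textbf{458} (1995), 37--52.

\bibitem{Kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and
algebraic geometry}, Princeton University Press, 1984.

\bibitem{LMTW} E.~Lerman, E.~Meinrenken, S.~Tolman and C.~Woodward, \emph{Nonabelian
convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem{Lin} Y.~Lin, \emph{The log-concavity conjecture for the Duistermaat--Heckman
measure revisited}, Int. Math. Res. Not. (2008).

\bibitem{Luo} S.~Luo, \emph{The hard Lefschetz property for Hamiltonian GKM
manifolds}, J. Algebraic Combin. \textbf{40} (2014), 45--74.

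\bibitem{TW00} S.~Tolman and J.~Weitsman, \emph{On semifree symplectic circle
actions with isolated fixed points}, Topology \textbf{39} (2000), 299--309.

\end{thebibliography}

\end{document}
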